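\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\act}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[An Elementary Obstruction to Lagrangian Cobordisms]
{An Elementary Obstruction to the Existence of Lagrangian Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Sabloff and Traynor proved that a Lagrangian cobordism in $\rr^4$
  between two $\infty$-shaped curves with a negative crossing must be
  strictly larger at its lower end.  We give a short proof that uses
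  no pseudoholomorphic curves, either directly or through a citation.
  A counterexample would close up to a Lagrangian torus that links its
  own push-off.  Deforming the symplectic form near this torus drives
  the actions of nearby periodic orbits to infinity, contradicting a
  bound that we derive from Brouwer's fixed point theorem.
\end{abstract}

\maketitle

% ********************
\section{Introduction}
\label{sec:intro}

Along a smooth cobordism, a curve may grow or shrink at will.  Along a
Lagrangian cobordism, some curves can only shrink.  The existing proofs
of this instance of symplectic rigidity rest on the theory of
pseudoholomorphic curves.  In this paper, we deduce it from a linking
number and a minimax argument in finite dimensions.

% **********
\subsection{Questions and Results}
\label{ssec:results}

Give $\rr^4$ the coordinates $(x_1,x_2,y_1,y_2)$ and the symplectic
form $\omega = \sum dx_i \wedge dy_i$, and regard $y_2$ as the height.
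A \textbf{Lagrangian cobordism} is a compact, connected, orientable,
embedded Lagrangian surface $L \subset \{a \leq y_2 \leq b\}$ that
meets the two bounding hyperplanes transversally, and exactly in
$\partial L$.  Its lower and upper ends are viewed as curves in
$\rr^3$.  Connectedness and orientability are implicit in \cite{ST} and
explicit in \cite{datta}; Section~\ref{ssec:hypotheses} shows that the
theorem below is false without either one.

For $r>0$, set
$$8_\pm(r) = \{ (x_1,x_2,y_1) : x_1^2 + x_2^2 = r^2, \
y_1 = \pm 2x_1x_2 \}.$$
The graph of $dF$, where $F = -x_1^2x_2 - \frac13 x_2^3$, is the
Lagrangian plane
\begin{equation} \label{eqn:model}
  M = \{ y_1 = -2x_1x_2, \ y_2 = -x_1^2 - x_2^2 \}.
\end{equation}
It meets $\{y_2 = -r^2\}$ transversally in $8_-(r)$.  Thus, for $r<R$,
it contains a cobordism with lower end $8_-(R)$ and upper end $8_-(r)$.
Eliashberg asked whether the ends can occur in the opposite order, and
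Sabloff and Traynor showed that they cannot.

\begin{thm}[{\cite[Theorem 1.1]{ST}}] \label{thm:main}
  Let $0 < r \leq R$ and $a<b$.  No Lagrangian cobordism in
  $\{a \leq y_2 \leq b\}$ has lower end $8_-(r)$ and upper end
  $8_-(R)$.
\end{thm}

\noindent
The symmetry $(x_2,y_2) \mapsto (-x_2,-y_2)$ gives the corresponding
statement for $8_+$, with the ends exchanged.  The squeezing and
higher-dimensional results of \cite{ST} are not treated here.

The proof in \cite{ST} develops a theory of capacities from the
existence and uniqueness theorems for generating families.  It also
uses two results proved with pseudoholomorphic curves: the unknotting
theorem of Eliashberg and Polterovich \cite{ep:knots}, and Gromov's
theorem on closed exact Lagrangians \cite{gromov}.  Datta \cite{datta}
later recovered the theorem from moduli spaces of holomorphic disks
with corners.  The simplest earlier argument that we know is contained
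in the proof of her Lemma~1.2.  One glues cobordisms into a loop as in
\cite{elst}, passes to a quotient to obtain a closed Lagrangian in
$\mathbb{C} \times T^*S^1$, and contradicts Gromov's theorem there; a
formula for the Euler characteristic in terms of writhes supplies the
required exactness.  That argument is brief because all of the rigidity
is supplied by Gromov's theorem.

We borrow Datta's step of closing up the cobordism, but then prove the
rigidity directly.  Apart from calculus and basic topology, including
the theorems of Brouwer and Sard, the only result quoted in the proof
is Weinstein's neighborhood theorem.  In particular, we need no
elliptic analysis, no unknotting theorem, no uniqueness of generating
families, and no writhe formula.

% **********
\subsection{The Linking Framework}
\label{ssec:framework}

For $P>0$, let $W = \rr^3 \times \rr/P\zz$ be the quotient of $\rr^4$
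in which the height has period $P$.  On $W$ we have $\omega =
-d\lambda$, where $\lambda = y_1\,dx_1 - x_2\,dy_2$.  A function $H$
has a Hamiltonian vector field $X_H$, defined by $\omega(X_H,\cdot) =
dH$, with flow $\phi_H^u$.  By a \textbf{closed orbit} of $H$ we mean a
\emph{contractible} trajectory $z$ of period $1$, possibly constant.
Its \textbf{action} is
$$\act_H(z) = \int_0^1 H(z(u))\,du + \int_\Delta \omega,$$
where $\Delta$ is any disk bounded by $z$.

\begin{prop} \label{prop:bound}
  For every compact set $K \subset W$ there is a constant $C$ with the
  following property: every smooth function $H \geq 0$ that is
  supported in $K$ and is not identically zero has a closed orbit $z$
  with $0 < \act_H(z) \leq C$.
\end{prop}

A counterexample to Theorem~\ref{thm:main} closes up to a Lagrangian
torus in $W$.  Because the diagram of $8_-(r)$ has one crossing, a
push-off of this curve links the torus once.  We add to $\omega$ a
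large multiple of a Thom form of the torus.  Since the torus is
Lagrangian, the form stays symplectic, and Moser's method turns it back
into $\omega$ inside a fixed compact set.  The action of an orbit
running beside the torus, however, has changed by a large multiple of
its linking number, and this violates Proposition~\ref{prop:bound}.

Several of the ingredients are classical.  Proposition~\ref{prop:bound}
is a form of the energy--capacity inequality of Hofer and Viterbo; see
\cite{hz, viterbo:gf}.  Our proof of it is a pared-down version of
their arguments, applied to Chaperon's discrete action \cite{chaperon}.
Viterbo \cite{viterbo:tori} studied Lagrangian tori through the
periodic orbits near them, and Sikorav \cite{sikorav} showed that the
positive periods of a closed Lagrangian in a bounded region cannot all
be large.  Adding a Thom form is known as inflation when the surface is
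symplectic \cite{lalonde}.  Finally, the fact that a Lagrangian torus
in $\rr^4$ does not link its push-offs is a theorem of Eliashberg and
Polterovich \cite{ep:luttinger}, whose proof by Luttinger surgery again
depends on pseudoholomorphic curves.  What is new, to our knowledge, is
the use of inflation along the torus to make this linking obstruction
elementary, and its application to Theorem~\ref{thm:main}.

After recalling the neighborhood theorem in
Section~\ref{sec:background}, we prove Proposition~\ref{prop:bound} in
Section~\ref{sec:minimax} and Theorem~\ref{thm:main} in
Section~\ref{sec:apps}.

% ********************
\section{Background on Lagrangian Neighborhoods}
\label{sec:background}

We use the following local normal form.

\begin{thm}[{Weinstein \cite[Theorems 6.1 and 7.1]{weinstein}}]
  \label{thm:weinstein}
  An embedded Lagrangian submanifold $A$ has a neighborhood that is
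  symplectomorphic to a neighborhood of the zero section of $T^*A$, by
  a map that is the identity on $A$.  Given a Lagrangian foliation near
  $A$ that is transverse to $A$, the map can be chosen to send leaves
  into cotangent fibers.
\end{thm}

In particular, a closed oriented Lagrangian surface has
self-intersection number $\pm\chi$.  Any closed surface in $W$ can be
translated off itself, so a closed, connected, orientable Lagrangian
surface in $W$ is a torus.

% ********************
\section{A Minimax for Periodic Orbits}
\label{sec:minimax}

The goal of this section is to prove Proposition~\ref{prop:bound}.
Choose $\ell$ so that $|x_1|, |x_2|, |y_1| < \ell$ on $K$.  Let $G \geq
0$ be a smooth, compactly supported function on $W$ that equals
$2\ell(y_1 + 2\ell)$ where $|x_1| \leq 3\ell$ and $|x_2|, |y_1| \leq
\ell$.  Its time-one map translates $K$ by $2\ell$ in the $x_1$
direction, so
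\begin{equation} \label{eqn:displace}
  \phi_G^1(K) \cap K = \emptyset.
\end{equation}
We will prove the proposition with $C = \max G$.

Let $H$ be as in the proposition.  Pull $G$, $H$, and $K$ back to
$\rr^4$, and repeat them periodically in $x_1$, $x_2$, and $y_1$, with
a period so large that the copies of $\supp G$ are disjoint.  For the
rest of this section, the same letters denote these periodic objects.
They are invariant under a lattice $\Gamma \subset \rr^4$ of rank $4$,
and \eqref{eqn:displace} still holds.  It suffices to find a closed
orbit of $H$ in $\rr^4$ with action in $(0,C]$.  Indeed, an orbit with
nonzero action lies in one of the copies of $K$, so a translate of it
projects to the required orbit in $W$.

% **********
\subsection{The Discrete Action}
\label{ssec:discrete}

Write points of $\rr^4$ as $(\x,\y)$.  Consider the segment of
trajectory from $(\x,\y)$ to $(\x',\y') = \phi_H^u(\x,\y)$, and let $I$
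be its action, that is, the integral of $H - \y \cdot \dot\x$ along it.
As a function of $(u,\x,\y)$, the action satisfies the first variation
formula
$$dI = \y \cdot d\x - \y' \cdot d\x' + H\,du.$$
Fix an integer $N$ so large that, for $0 \leq u \leq 1/N$, the map
$(\x,\y) \mapsto (\x',\y)$ is uniformly $C^1$-close to the identity.
It is then a diffeomorphism of $\rr^4$ commuting with $\Gamma$, so the
segment is determined by $u$ and $(\x',\y)$.  Define
$$f^H_u(\x',\y) = I + \y \cdot (\x' - \x).$$
Then $f^H_0 = 0$ and
\begin{equation} \label{eqn:df}
  df^H = (\y - \y') \cdot d\x' + (\x' - \x) \cdot d\y + H\,du,
\end{equation}
where $H$ is evaluated on the segment.  Integrating in $u$ shows that
$f^H_u$ is $\Gamma$-periodic.  Define $f^G_u$ in the same way,
increasing $N$ if necessary.

Let $V$ be the vector space of cyclic sequences $(\x^j,\y^j) \in
\rr^4$, indexed by $j \in \zz/2N\zz$.  For $v,w \in [0,1]$, define
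functions on $V$ by
\begin{align*}
  Q &= \sum_{j=1}^{2N} \y^j \cdot (\x^j - \x^{j+1}), \\
  S_{v,w} &= Q + \sum_{j=1}^{N} f^H_{v/N}(\x^{j+1},\y^j)
             + \sum_{j=N+1}^{2N} f^G_{w/N}(\x^{j+1},\y^j).
\end{align*}
By \eqref{eqn:df}, we have
\begin{equation} \label{eqn:slopes}
  S_{0,0} = Q, \qquad 0 \leq \partial_v S_{v,w} \leq \max H, \qquad
  0 \leq \partial_w S_{v,w} \leq C.
\end{equation}

\begin{lem} \label{lem:crit}
  The critical points of $S_{v,w}$ correspond to the loops that follow
  $X_H$ for time $v$ and then $X_G$ for time $w$.  The critical value
  is the sum of the actions of these two parts.
\end{lem}

\begin{proof}
  The pair $(\x^{j+1},\y^j)$ determines the $j$th segment, which runs
  from a point $(\hat\x^j,\y^j)$ to a point
  $(\x^{j+1},\hat\y^{j+1})$.  Equation~\eqref{eqn:df} gives
  $$\partial_{\y^j} S_{v,w} = \x^j - \hat\x^j, \qquad
  \partial_{\x^j} S_{v,w} = \y^j - \hat\y^j.$$
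  These vanish exactly when each segment begins where the previous one
  ends.  In that case, $Q$ cancels the terms $\y \cdot (\x'-\x)$,
  leaving the sum of the actions of the segments.
\end{proof}

% **********
\subsection{Definition and Properties of the Minimax}
\label{ssec:minimax}

Split $V = V^- \oplus V^0 \oplus V^+$ according to the signs of the
eigenvalues of the quadratic form $Q$, and let $E = V^- \oplus V^0$.
The kernel $V^0 \simeq \rr^4$ consists of the constant sequences, and
$S_{v,w}$ is invariant under translation by $\Gamma \subset V^0$.

\begin{defn}
  Let $\mathcal{G}$ be the set of continuous maps $g: E \to V$ for
  which $g(\xi) - \xi$ is bounded.  The \textbf{minimax} of $S_{v,w}$
  is
  $$c(v,w) = \inf_{g \in \mathcal{G}} \ \sup_{\xi \in E}
  S_{v,w}(g(\xi)).$$
\end{defn}

\begin{lem} \label{lem:minimax}
  The minimax has the following properties:
  \begin{description}
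  \item[Bounds] For every $e \in V^0$,
    $$0 \leq \inf_{e + V^+} S_{v,w} \leq c(v,w) \leq v \max H + wC.$$
  \item[Continuity] The function $c$ is continuous, and is
    nondecreasing in each variable.
  \item[Criticality] The number $c(v,w)$ is a critical value of
    $S_{v,w}$.
  \end{description}
\end{lem}

\begin{proof}
  Write $S = S_{v,w}$ and $c = c(v,w)$.  The first bound holds because
  $S \geq Q$.  For the last, take $g$ to be the inclusion, and use
  \eqref{eqn:slopes} and $Q|_E \leq 0$.  For the middle one, let $\pi:
  V \to E$ be the projection along $V^+$.  If $g \in \mathcal{G}$, then
  the map $\xi \mapsto e + \xi - \pi g(\xi)$ of $E$ has bounded image,
  so it has a fixed point by Brouwer's theorem.  Hence $g(E)$ meets $e
  + V^+$.

  Continuity follows at once from \eqref{eqn:slopes}.

  For Criticality, note that $\nabla S - \nabla Q$ is bounded.  Thus
  $|\nabla S| \geq 1$ except within a bounded distance of $V^0$, and
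  the exceptional region is compact modulo $\Gamma$.  If $c$ were a
  regular value, there would therefore be a $\delta>0$ with $|\nabla S|
  \geq \delta$ on $\{|S - c| \leq \delta\}$.  The flow of the bounded
  vector field $-\nabla S/(1+|\nabla S|^2)$ would then carry $\{S \leq
  c + \delta\}$ into $\{S \leq c - \delta\}$ in a fixed finite time.
  Composition with this map preserves $\mathcal{G}$, which contradicts
  the definition of $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
  By Criticality and Lemma~\ref{lem:crit}, $c(1,0)$ is the action of a
  closed orbit of $H$.  We show that it lies in $(0,C]$.

  Let $e \in V^0$ be the constant sequence at a maximum point of $H$,
  so that $S_{1,0}(e) = \max H > 0$.  For $\xi \in V^+$, we have
  $S_{1,0}(e+\xi) \geq Q(\xi)$.  Hence $S_{1,0}$ is positive on $e +
  V^+$ and tends to infinity there.  Its infimum on $e+V^+$ is thus
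  positive, and so $c(1,0)>0$.

  Next, consider a loop corresponding to a critical point of $S_{v,1}$.
  Since $\phi_H^v$ preserves $K$, Equation~\eqref{eqn:displace} shows
  that the loop starts outside $K$.  Its first part is therefore
  constant and has action zero.  It follows that $c(v,1)$ is a critical
  value of $S_{0,1}$ for every $v$.  These critical values form a set
  of measure zero by Sard's theorem, so the continuous function
  $c(v,1)$ is constant.  We conclude that
  \[ c(1,0) \leq c(1,1) = c(0,1) \leq C. \qedhere \]
\end{proof}

% ********************
\section{Application to Cobordisms}
\label{sec:apps}

% **********
\subsection{The Obstruction}
\label{ssec:obstruction}

The proof of Theorem~\ref{thm:main} requires two lemmas.  The first
closes up a cobordism, following \cite{datta}.  The smoothing in its
proof is a version of the gluing lemma of \cite{elst}.

\begin{lem} \label{lem:torus}
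  Suppose that $L$ is a counterexample to Theorem~\ref{thm:main}.
  Then, for some period $P$, there is an embedded Lagrangian torus
  $\Sigma \subset W$ that meets $\{y_2 = 0\}$ transversally in the
  single curve $\gamma = 8_-(r) \times \{0\}$, and $\gamma$ does not
  separate $\Sigma$.
\end{lem}

\begin{proof}
  Assume that $a = 0$.  If $r<R$, place a vertical translate of $M \cap
  \{-R^2 \leq y_2 \leq -r^2\}$ on top of $L$, where $M$ is the plane
  \eqref{eqn:model}.  In either case, we now have a connected,
  orientable, piecewise smooth cobordism from $8_-(r)$ to itself.  It
  carries an orientation of this curve either to itself or to its
  opposite, so a stack of two copies carries it to itself.  Let $P$ be
  the height of that stack.  Its image $\Sigma_0 \subset W$ is a
  closed, orientable, embedded surface, and $\Sigma_0 \setminus \gamma$
  is connected.

  It remains to smooth $\Sigma_0$ along each seam $\sigma$.  The seam
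  is a level curve of a vertical translate of $M$.  Let $A$ be a thin
  annulus around $\sigma$ in that translate, and let $t$ be the height
  measured from $\sigma$.  Each level curve of $A$ projects to an
  immersed curve in the $x_1y_1$-plane; let $\nu$ be its normal vector
  in that plane.  Through each point of $A$, draw the affine plane
  spanned by $\nu$ and $\partial_{x_2}$.  These planes are Lagrangian
  and transverse to $A$, so small disks in them foliate a neighborhood
  of $A$.  By Theorem~\ref{thm:weinstein}, we may regard the leaves as
  the fibers of $T^*A$.  Note that $t$ is constant on each fiber.

  Each of the two pieces of $\Sigma_0$ that meet at $\sigma$ is
  transverse to the fibers along $\sigma$, since its tangent vectors in
  $\ker dt$ are tangent to $\sigma \subset A$.  For small $\delta$, the
  whole of $\Sigma_0 \cap \{|t| \leq \delta\}$ is therefore the graph
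  of a $1$-form on $A \cap \{|t| \leq \delta\}$.  This form is smooth
  and closed on each side of $\sigma$, and it vanishes at every point
  of $\sigma$.  It thus equals $d\eta$, where $\eta = O(t^2)$ and
  $d\eta = O(|t|)$.  Replace $\eta$ by the smooth function
  $\chi(t/\epsilon)\eta$, where $\chi$ is smooth, vanishes near $0$,
  and equals $1$ outside $[-1,1]$.  This moves the graph along the
  fibers by $O(\epsilon)$, and only where $0 < |t| \leq \epsilon$.  For
  small $\epsilon$, we obtain a smooth embedded Lagrangian that agrees
  with $A$ near $\sigma$.

  The resulting surface $\Sigma$ is homeomorphic to $\Sigma_0$ by a map
  that preserves the height and fixes $\gamma$.  As noted in
  Section~\ref{sec:background}, it is a torus.
\end{proof}

Since $\gamma$ does not separate $\Sigma$, there are coordinates
$(q_1,q_2) \in \rr^2/\zz^2$ on $\Sigma$ in which $\gamma = \{q_2 =
0\}$.  By transversality, we may choose the sign of $q_2$ so that
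$dy_2(\partial_{q_2}) < 0$ along $\gamma$.
Theorem~\ref{thm:weinstein} provides a compact neighborhood
$$U = \rr^2/\zz^2 \times D, \qquad \omega = \sum dq_i \wedge dp_i,$$
of $\Sigma$, where $D$ is a closed disk about the origin of the
$p_1p_2$-plane.  Let $D_\pm$ be the open half-disks on which $\pm p_2 >
0$, and let $U_\pm = \rr^2/\zz^2 \times D_\pm$.  The second lemma
expresses the fact that a push-off of $\gamma$ links $\Sigma$ once.

\begin{lem} \label{lem:link}
  There is a compactly supported $1$-form $\alpha$ on $W$ such that:
  \begin{enumerate}
  \item The form $d\alpha$ is supported in $U_-$, where it equals
    $\beta(p)\, dp_1 \wedge dp_2$ for some function $\beta$.
  \item The closed form $\alpha|_{U_+}$ has period $\pm 1$ on the
    $q_1$-circle.
  \end{enumerate}
\end{lem}

\begin{proof}
  Along $\gamma$, we have
  $$dp_2(\partial_{x_2}) = \omega(\partial_{q_2}, \partial_{x_2})
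  = -dy_2(\partial_{q_2}) > 0.$$
  Hence, for small $\epsilon \in (0,2r)$, the translate $\gamma' =
  \gamma + \epsilon\,\partial_{x_2}$ lies in $U_+$, and it is homotopic
  there to the $q_1$-circle.  It bounds the properly immersed
  half-cylinder
  $$Z = \gamma + [\epsilon,\infty)\,\partial_{x_2} \subset \{y_2=0\}.$$
  The only two points of $8_-(r)$ with the same $(x_1,y_1)$ are
  $(0,\mp r,0)$, and the tangent lines at these points are spanned by
  $\partial_{x_1} \pm 2r\,\partial_{y_1}$.  Therefore $Z$ meets
  $\Sigma$ exactly once, and transversally.  In particular, $(p_1,p_2)$
  are local coordinates on $Z$ at the intersection point.

  Let $\beta$ be a smooth function of integral $1$ with compact support
  in $D_-$, and extend $\tau = \beta(p)\,dp_1 \wedge dp_2$ by zero to a
  closed form on $W$.  If the support of $\beta$ is close enough to the
  origin, then $\int_Z \tau = \pm 1$.  Since $H^2_c(W;\rr) \simeq
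  H_2(W;\rr) = 0$, we can write $\tau = d\alpha$ with $\alpha$
  compactly supported.  Stokes' Theorem now gives $\int_{\gamma'}
  \alpha = \pm 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose that the theorem fails, and take $\Sigma$, $U$, and $\alpha$
  as above.  Let $C$ be the constant of Proposition~\ref{prop:bound}
  for $K = U \cup \supp \alpha$.  Choose a bump function $h \geq 0$,
  compactly supported in $D_+$, whose only critical values are $0$ and
  $C+1$.  Let $H = h(p)$ on $U_+$, and let $H=0$ elsewhere.

  The constant orbits of $H$ have action $0$ or $C+1$.  Any other
  closed orbit has the form $z(u) = (q + uk, p)$, where $k = \nabla
  h(p)$ is a nonzero vector in $\zz^2$.  Its intersection number with
  the hypersurface $\{y_2 = 0\}$ is $\pm k_2$, so contractibility
  forces $k_2 = 0$.  By Lemma~\ref{lem:link}(2),
  \begin{equation} \label{eqn:linked}
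    \Bigl| \int_z \alpha \Bigr| = |k_1| \geq 1.
  \end{equation}
  Moreover, $|\act_H(z)| \leq B$, where $B = \max |H - \lambda(X_H)|$.

  Now let $\omega_s = \omega + s\,d\alpha$.  Lemma~\ref{lem:link}(1)
  shows that $\omega \wedge d\alpha = 0$ and $d\alpha \wedge d\alpha =
  0$.  Thus $\omega_s \wedge \omega_s = \omega \wedge \omega$, and
  $\omega_s$ is symplectic for \emph{every} $s \in \rr$.  Following
  Moser, define $Y_s$ by $\omega_s(Y_s,\cdot) = -\alpha$.  This vector
  field is supported in $K$, and the isotopy $\psi_s$ that it generates
  satisfies $\psi_s^*\omega_s = \omega$.

  The function $H_s = H \circ \psi_s$ is again nonnegative, nonzero,
  and supported in $K$.  Since $\omega_s = \omega$ on $U_+$, its closed
  orbits with respect to $\omega$ are exactly the loops $\psi_s^{-1}
  \circ z$, where $z$ is a closed orbit of $H$.  If $z$ bounds the disk
  $\Delta$, then $\psi_s^{-1}(\Delta)$ has $\omega$-area $\int_\Delta
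  \omega_s$, and so
  $$\act_{H_s}(\psi_s^{-1} \circ z) = \act_H(z) + s \int_z \alpha.$$
  Take $s = B + C + 1$.  The constant orbits still have action $0$ or
  $C+1$, and by \eqref{eqn:linked} all others have action of absolute
  value at least $C+1$.  Thus no closed orbit of $H_s$ has action in
  $(0,C]$, contradicting Proposition~\ref{prop:bound}.
\end{proof}

% **********
\subsection{The Role of the Hypotheses}
\label{ssec:hypotheses}

The following examples are not needed for the proof.  They show that
the statement in \cite{ST} has to be read as one about connected,
orientable surfaces.  Let $r,R>0$ be arbitrary.

\begin{exam} \label{exam:disconnected}
  Rotate and translate a product of two round circles to obtain a
  Lagrangian torus on which $y_2$ has a unique, non-degenerate maximum
  at the origin, with tangent plane $\{\y = 0\}$.  Near the origin, the
  torus is the graph of $dF_1$, where $F_1 = O(|\x|^3)$ and
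  $\partial_{x_2}F_1 \leq -\kappa|\x|^2$ for some $\kappa>0$.  The
  function $F$ that defines $M$ has the same two properties.  Replace
  $F_1$ by $F_1 + \chi (F - F_1)$, where the cutoff $\chi$ has small
  support, equals $1$ near the origin, and has $|\x|\,|d\chi|$
  uniformly small.  Both properties persist, so the new torus agrees
  with $M$ above some negative height.  After a dilation $(\x,\y)
  \mapsto (\mu\x,\mu^2\y)$, which preserves $M$, this height is less
  than $-R^2$.  The part of the torus in $\{y_2 \leq -R^2\}$ then has
  upper end $8_-(R)$.  Placing a translate of the disk $M \cap \{y_2
  \geq -r^2\}$ beneath it yields an orientable but disconnected
  cobordism from $8_-(r)$ up to $8_-(R)$.  $\diamond$
\end{exam}

\begin{exam}
  To the surface of Example~\ref{exam:disconnected}, add a product of
  two simple closed curves that lies strictly between the bounding
  hyperplanes and meets both components transversally.  Resolving the
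  double points by Lagrangian surgery \cite{polterovich} yields a
  connected, embedded Lagrangian surface with the same ends.  By
  Theorem~\ref{thm:main}, it is not orientable.  $\diamond$
\end{exam}

% ********************
\end{document}
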